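\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\mathrm{cat}_{\mathrm{Am}}}

\begin{document}

\title[Amenable covers of arbitrary pairs]{Amenable covers and the bounded cohomology of arbitrary pairs}
\author{Claude}
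\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative version of Gromov's Vanishing Theorem for arbitrary pairs $(X,A)$, with no assumption on the map $\pi_1(A)\to\pi_1(X)$. If $X$ has an amenable open cover of small multiplicity, then the bounded classes of the pair are exactly those coming from bounded classes of $A$, and the $\ell^1$-seminorm of a relative class is comparable with that of its boundary. This extends results of Capovilla and of L\"oh, Moraschini and Raptis.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, homology and cohomology have real coefficients. By Gromov's Vanishing Theorem \cite{Gro82}, an amenable open cover of multiplicity at most $n$ of a space $X$ forces the comparison map $\comp^n_X\colon H^n_b(X)\to H^n(X)$ to be zero. The theorem has been approached through multicomplexes \cite{Gro82,FM23}, sheaves \cite{Iva85,Iva17}, classifying spaces for families \cite{LS20} and homotopy colimits \cite{Rap21}.

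For a pair $(X,A)$ there are versions by Li, L\"oh and Moraschini \cite{LLM22}, who take $A$ to be $\pi_1$-injective, by Raptis \cite{Rap21}, who also imposes conditions on the trace of the cover on $A$, and by Capovilla \cite{Cap24}. The main theorem of \cite{Cap24} concerns triangulable pairs with the following property:
\begin{enumerate}
\item[(K)] the kernel of $\pi_1(A,a)\to\pi_1(X,a)$ is amenable for all $a\in A$.
\end{enumerate}
It states that $\comp^n_{X,A}\colon H^n_b(X,A)\to H^n(X,A)$ is zero for $n\geq\mult(\U)$, where $\U$ is an amenable cover by path-connected open sets $U$ such that:
\begin{enumerate}
\item[(RC1)] $U\cap A$ is empty or path-connected;
\item[(RC2)] $\pi_1(U\cap A,a)$ and $\pi_1(U,a)$ have the same image in $\pi_1(X,a)$ for all $a\in U\cap A$.
\end{enumerate}

In this paper we remove (K), and we determine the image of the comparison map in its absence. We also drop triangulability and replace (RC1) and (RC2) by a weaker condition, which only concerns the points of maximal multiplicity.

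A path with endpoints in $A$ is \emph{inessential} if it is homotopic in $X$, relative to the endpoints, to a path in $A$. A subset of $X$ is \emph{inessential} if all its paths with endpoints in $A$ are. For $n\geq1$ we consider the following condition on a cover $\U$:
\begin{enumerate}
\item[$(\mathrm I_n)$] every intersection of $n$ distinct members of $\U$ is inessential.
\end{enumerate}
We write $\partial\colon H_n(X,A)\to H_{n-1}(A)$ and $\partial^*\colon H^{n-1}(A)\to H^n(X,A)$ for the connecting maps.

\begin{introthm}\label{thm:main}
Let $(X,A)$ be a pair of topological spaces, let $\U$ be an amenable open cover of $X$, and let $n\geq\mult(\U)$ be a positive integer such that $(\mathrm I_n)$ holds. Then:
\begin{enumerate}
\item[(a)] $\im\comp^n_{X,A}=\partial^*\bigl(\im\comp^{n-1}_A\bigr)$;
\item[(b)] every $\alpha\in H_n(X,A)$ satisfies
\[
\frac{1}{n+1}\,\|\partial\alpha\|_1\leq\|\alpha\|_1\leq 2n\,\|\partial\alpha\|_1;
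\]
\item[(c)] if {\rm(K)} holds, then $\comp^n_{X,A}=0$.
\end{enumerate}
\end{introthm}

\begin{rem}\label{rem:In}
Condition $(\mathrm I_n)$ holds automatically if $n>\mult(\U)$, or if no point of $A$ lies in $n$ members of $\U$. It also holds if each $n$-fold intersection is contained in at least one member satisfying (RC1) and (RC2), because such a member is inessential \cite[Lemma 2.1]{Cap24}. Hence (c) contains \cite[Theorem 1]{Cap24}.
\end{rem}

Let $\cat(Y)$ be the least multiplicity of an amenable open cover of $Y$. Theorem \ref{thm:main} gives a vanishing result in which the covers of $X$ and of $A$ need not be related in any way.

\begin{introcor}\label{cor:cat}
For every pair of topological spaces $(X,A)$, the map $\comp^n_{X,A}$ is zero for all $n>\max\{\cat(X),\cat(A)\}$.
\end{introcor}

If $n=\mult(\U)$ and $(\mathrm I_n)$ fails, the seminorm of $\alpha$ is still controlled by $\partial\alpha$ alone. The correction is the \emph{defect} $\dft_\U(\partial\alpha)$, which counts algebraically the components of the $n$-fold intersections in $A$ (Subsection \ref{ss:defect}).

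\begin{introthm}\label{thm:defect}
Let $(X,A)$ be a pair of topological spaces, let $\U$ be any amenable open cover of $X$, and let $n\geq\mult(\U)$ be a positive integer. Then every $\alpha\in H_n(X,A)$ satisfies
\[
\|\alpha\|_1\leq 2n\bigl(\|\partial\alpha\|_1+\dft_\U(\partial\alpha)\bigr).
\]
\end{introthm}

Our last theorem allows larger multiplicity, as well as one non-amenable set. We call $W\subseteq X$ \emph{peripheral} if it is inessential and those of its path components which miss $A$ are amenable. The other terms are recalled in Section \ref{sec:prelim}.

\begin{introthm}\label{thm:nerve}
Let $(X,A)$ be a pair of topological spaces and let $n\geq 1$.
\begin{enumerate}
\item[(1)] Let $W$ be a peripheral open set and $\U$ a family of amenable open sets, such that each point of $X\setminus W$ lies in at least one and at most $n-1$ members of $\U$. Then {\rm(a), (b), (c)} of Theorem \ref{thm:main} hold.
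\item[(2)] Let $\U$ be an amenable open cover which is weakly convex on $A$ and satisfies $(\mathrm I_n)$. If $n\geq\mult_A(\U)$, then {\rm(a), (b), (c)} hold.
\item[(3)] Let $\U$ be a convex amenable open cover satisfying $(\mathrm I_1)$, and let $\nu^*\colon H^n(N(\U),N_A(\U))\to H^n(X,A)$ be the nerve homomorphism. Then
\[
\im\comp^n_{X,A}\subseteq\im\nu^*+\partial^*\bigl(\im\comp^{n-1}_A\bigr).
\]
If {\rm(K)} holds, then $\comp^n_{X,A}$ factors through $\nu^*$.
\end{enumerate}
\end{introthm}

\begin{rem}
Parts (2) and (3) extend \cite[Theorem 2]{Cap24}, which requires (K), triangulability, local finiteness, (RC1) and (RC2). They also extend the amenable case of \cite[Theorem 1.1]{LLM22}. We do not treat boundedly acyclic covers, for which we refer to \cite{LLM22,Rap21,CCM26}.
\end{rem}

Applying Theorem \ref{thm:main}(b) to the fundamental class, we obtain the following estimate for simplicial volume.

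\begin{introcor}\label{cor:sv}
Let $M$ be an oriented compact connected $n$-manifold with an amenable open cover of multiplicity at most $n$ which satisfies $(\mathrm I_n)$ for the pair $(M,\partial M)$. Then
\[
\frac{1}{n+1}\,\|\partial M\|\leq\|M,\partial M\|\leq 2n\,\|\partial M\|.
\]
In particular, $\|M,\partial M\|=0$ if and only if $\|\partial M\|=0$.
\end{introcor}

\begin{rem}
As observed in \cite{Cap24}, the vanishing results for simplicial volume which follow from \cite{LLM22,Cap24} are weaker than a theorem of L\"oh, Moraschini and Raptis \cite[Theorem 3.13]{LMR22}. That theorem gives $\|M,\partial M\|=0$ if $M$ has an amenable open cover of multiplicity at most $n$ whose trace on $\partial M$ has multiplicity at most $n-1$ and is amenable in $\partial M$. By Remark \ref{rem:In} and Gromov's theorem for $\partial M$, it is a special case of Corollary \ref{cor:sv}. Moreover, amenability of the trace can be replaced by the necessary condition $\|\partial M\|=0$. Corollary \ref{cor:sv} also applies whenever $\cat(M)\leq n-1$; compare \cite[Lemma 3.2]{CLL25}.
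\end{rem}

\begin{rem}
In \cite{Cap24}, property (K) is used to replace $\pi_1(A)$ by its image in $\pi_1(X)$. We use instead that, for every epimorphism of groups, the inflation map in bounded cohomology is split injective. This fact appears in the recent preprint \cite{CS26}. We also use Ivanov's averaged cones \cite{Iva85}. Since both tools are needed at the level of cochains, we include proofs (Lemmas \ref{lem:split} and \ref{lem:cone}), but we claim no novelty for them. The new steps are the decomposition of relative cocycles in Proposition \ref{prop:dec} and its use in Sections \ref{sec:main} and \ref{sec:nerve}, where it is combined with Gromov's device of averaging and alternating.
\end{rem}

We end the introduction by discussing sharpness.

\begin{rem}
Let $A$ be an oriented closed connected hyperbolic manifold of dimension $n-1\geq2$, and let $X$ be the cone over $A$. The cover $\{X\}$ is amenable, has multiplicity one and satisfies (RC1) and (RC2). Nevertheless $\comp^n_{X,A}\neq0$, because $\|A\|>0$ \cite{Gro82}. So vanishing itself fails without (K), and the contribution of $A$ in Theorem \ref{thm:main} is needed. Here $\cat(X)=1$ and $\cat(A)=n$.

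Next, as in \cite[Remark 4.4]{Cap24}, let $M$ be the compact core of an oriented cusped hyperbolic $n$-manifold of finite volume, $n\geq2$. It is homotopy equivalent to a complex of dimension $n-1$, so $\cat(M)\leq n$. Moreover $\cat(\partial M)=1$ and $\|\partial M\|=0<\|M,\partial M\|$ \cite{Gro82}. So $(\mathrm I_n)$ cannot be omitted from Theorem \ref{thm:main}, nor the defect from Theorem \ref{thm:defect}.

The two examples show that neither entry of the maximum in Corollary \ref{cor:cat} can be lowered. We have not determined the best possible value of the constant $2n$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Open covers}
A subset $U\subseteq X$ is \emph{amenable} if $\pi_1(U,x)$ has amenable image in $\pi_1(X,x)$ for all $x\in U$. Covers are indexed families $\U=(U_i)_{i\in I}$, whose members need not be connected, and ``distinct members'' refers to distinct indices. A cover is \emph{amenable} if all its members are. For a finite non-empty $F\subseteq I$ put $U_F=\bigcap_{i\in F}U_i$. The \emph{multiplicity} $\mult(\U)$ is the supremum of $|F|$ over all $F$ with $U_F\neq\emptyset$. The cover is \emph{convex} if each non-empty $U_F$ is path-connected.

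Following \cite{LLM22}, we let $\mult_A(\U)$ be the supremum of $|F|$ over all $F$ such that $U_F$ is non-empty and misses $A$. The cover is \emph{weakly convex on $A$} if, whenever $U_F$ meets $A$, so does each of its path components.

\begin{lemma}\label{lem:peripheral}
Let $\U$ be an amenable open cover which is weakly convex on $A$ and satisfies $(\mathrm I_n)$, where $n\geq\mult_A(\U)$. Then the open set $W=\bigcup_{|F|=n}U_F$ is peripheral.
\end{lemma}

\begin{proof}
By assumption, if $|F|>n$, every point of $U_F$ can be joined to $A$ inside $U_F$. Let $\gamma$ be a path in $W$ with endpoints in $A$. Subdivide it into paths lying in $U_{F_1},\dots,U_{F_r}$, with $|F_j|=n$ and $F_j\neq F_{j+1}$. The $j$-th subdivision point lies in $U_{F_j\cup F_{j+1}}$, so it can be joined to $A$ inside this set. Thus $\gamma$ is homotopic to a concatenation of paths with endpoints in $A$, each lying in one $U_{F_j}$. These are inessential, and hence so is $\gamma$.

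Let $C$ be a path component of $W$ which misses $A$. By the first sentence, no point of $C$ lies in more than $n$ members. The sets $C\cap U_F$ with $|F|=n$ are therefore disjoint and open in $C$. So $C$ lies in a single $U_F$, and is amenable.
\end{proof}

\subsection{Bounded cohomology and duality}
For a simplicial set $L$, let $C^k_b(L)$ be the space of bounded real functions on the $k$-simplices of $L$, with the supremum norm and the usual coboundary $\delta$. We write $C^\bullet_b(X)$ when $L$ is the singular complex of $X$. The bounded cochains which vanish on the simplices of $A$ form a complex $C^\bullet_b(X,A)$, with cohomology $H^\bullet_b(X,A)$. The comparison map is induced by forgetting boundedness.

The $\ell^1$-norm on $C_n(X)/C_n(A)$ induces the seminorm $\|\cdot\|_1$ on $H_n(X,A)$. The Hahn--Banach theorem gives
\begin{equation}\label{eq:duality}
\|\alpha\|_1=\sup\bigl\{\langle u,\alpha\rangle : u\in C^n_b(X,A),\ \delta u=0,\ \|u\|_\infty\leq1\bigr\}.
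\end{equation}
We will also use Gromov's Mapping Theorem \cite{Gro82,Iva17,FM23}: if $Y$ is path-connected and $\pi_1(Y)\to Q$ is an epimorphism with amenable kernel, then the induced map $H^\bullet_b(Q)\to H^\bullet_b(Y)$ is an isomorphism.

\subsection{Coloured simplices}
Let $\U=(U_i)_{i\in I}$ be an open cover of $X$. A \emph{coloured $k$-simplex} is a tuple $(\sigma;i_0,\dots,i_k)$, where $\sigma$ is a singular $k$-simplex with image in $U_{i_0}\cap\dots\cap U_{i_k}$. We call $i_j$ the colour of the $j$-th vertex. Coloured simplices form a simplicial set $S_\U(X)$, and those with image in $A$ form a simplicial subset $S_\U(A)$. The following fact is standard.

\begin{lemma}\label{lem:coloured}
Forgetting colours identifies the homology of $S_\U(X)$, of $S_\U(A)$ and of the pair $(S_\U(X),S_\U(A))$ with that of $X$, of $A$ and of $(X,A)$.
\end{lemma}

\begin{proof}
The simplicial set $S_\U(X)$ is the diagonal of the bisimplicial set of tuples $(\sigma;i_0,\dots,i_l)$, where $\sigma$ is a $k$-simplex in $U_{i_0}\cap\dots\cap U_{i_l}$. If $\sigma$ lies in some member of $\U$, the admissible tuples of colours form a contractible simplicial set. A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV]{GJ99}. So $S_\U(X)$ is weakly equivalent to the complex of $\U$-small singular simplices, which computes $H_\bullet(X)$ \cite[Proposition 2.21]{Hat02}. The same argument applies to $A$, and the Five Lemma to the pair.
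\end{proof}

We model the \emph{nerve} $N(\U)$ by the simplicial set of tuples $(i_0,\dots,i_k)$ with $U_{i_0}\cap\dots\cap U_{i_k}\neq\emptyset$. The tuples whose intersection meets $A$ form the subcomplex $N_A(\U)$. Forgetting $\sigma$ gives a map
\[
\nu\colon(S_\U(X),S_\U(A))\to(N(\U),N_A(\U)),
\]
which defines the nerve homomorphism $\nu^*$. If $\U$ admits a subordinate locally finite partition of unity, then $\nu^*$ agrees with the homomorphism induced by the usual nerve map. Indeed, at each point of a coloured simplex the two maps take values in a common simplex of the nerve, so they are linearly homotopic as maps of pairs.

\subsection{The defect}\label{ss:defect}
Assume $\mult(\U)\leq n$, and fix a total order on $I$. For $|F|=n$, call two points of $U_F\cap A$ equivalent if they are joined by an inessential path in $U_F$. The equivalence classes, for all such $F$, will be called \emph{cells}. A cell is a union of path components of $U_F\cap A$, and it determines $F$.

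For a cell $D\subseteq U_F\cap A$, define an $(n-1)$-cochain $\deg_D$ on $S_\U(A)$ as follows. If a coloured simplex lies in $D$ and its colours are a permutation of $F$, the value is the sign of this permutation. Otherwise the value is zero.

This cochain is a cocycle. Indeed, suppose that it is non-zero on a facet of a coloured $n$-simplex of $A$. Then the set of colours of that simplex is $F$, because $\mult(\U)\leq n$, and its image lies in $D$. Exactly one colour is repeated, and the two facets with distinct colours contribute with opposite signs.

For $\beta\in H_{n-1}(A)$ we put
\[
\dft_\U(\beta)=\sum_D|\langle\deg_D,\beta\rangle|.
\]
This is a finite sum. It is at most the $\ell^1$-norm of the part with $n$ distinct colours of any coloured cycle representing $\beta$.

\begin{lemma}\label{lem:defect}
If $(\mathrm I_n)$ holds, then $\dft_\U(\partial\alpha)=0$ for all $\alpha\in H_n(X,A)$.
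\end{lemma}

\begin{proof}
By $(\mathrm I_n)$, each cell $D$ has the form $C\cap A$, where $C$ is a path component of some $U_F$. The definition of $\deg_D$, with $C$ in place of $D$, gives a cocycle on $S_\U(X)$ which extends $\deg_D$. Hence $\langle\deg_D,\partial\alpha\rangle=0$.
\end{proof}

\subsection{Means}
A \emph{mean} on a set $Y$ is a positive linear functional of norm one on $\ell^\infty(Y)$, which we write as an integral. The set $\M(Y)$ of means is convex and weak$^*$ compact. Means can be pushed forward along maps, and a mean on a subset of $Y$ is regarded as a mean on $Y$. Iterated integrals depend on their order, which we will never change.

An amenable group acting on a non-empty set fixes a mean. So if $Z$ is a $\Gamma$-set with amenable stabilisers and $Y$ is a non-empty $\Gamma$-set, there is a $\Gamma$-equivariant map $Z\to\M(Y)$.

The convolution of two means on a group is defined by
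\[
\int b\,d(mm')=\int\Bigl(\int b(tt')\,dm'(t')\Bigr)dm(t).
\]
It is associative, and $m\mapsto mm'$ is continuous and affine for each $m'$. The next lemma yields the splitting of inflation maps; see \cite{CS26}. Its proof is an argument with minimal ideals, of the kind used by Ellis \cite{Ell58} and Hamana \cite{Ham79}.

\begin{lemma}\label{lem:split}
Let $\varphi\colon\Lambda\to Q$ be an epimorphism of groups. There are means $m_q$ on $\varphi^{-1}(q)$, for $q\in Q$, such that $m_qm_r=m_{qr}$ for all $q,r\in Q$.
\end{lemma}

\begin{proof}
Put $M_q=\M(\varphi^{-1}(q))$, so that $M_qM_r\subseteq M_{qr}$. By compactness and Zorn's lemma, there is a minimal non-empty closed convex set $J\subseteq M_1$ with $M_1J\subseteq J$. For $y\in J$, the map $x\mapsto xy$ is a continuous affine self-map of $J$, so it has a fixed point by the Markov--Kakutani theorem. Its fixed set is closed, convex and stable under left multiplication by $M_1$, hence equal to $J$. Thus $xy=x$ for all $x,y\in J$.

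Pick $e\in J$. For $x\in M_1$ we have $xe\in J$, so
\[
exe=e\qquad\text{for all }x\in M_1,
\]
and in particular $ee=e$. Let $a,a'\in M_q$ and $b\in M_{q^{-1}}$. Since $bea'$ and $aeb$ lie in $M_1$, we get
\[
eae=(eae)\bigl(e(bea')e\bigr)=\bigl(e(aeb)e\bigr)a'e=ea'e.
\]
So $m_q=eae$ does not depend on $a\in M_q$. Finally, for $a''\in M_r$ we have $m_qm_r=e(aea'')e=m_{qr}$.
\end{proof}

\section{From pairs of spaces to straight cochains}\label{sec:straight}

For a set $E$, let $B^k(E)=\ell^\infty(E^{k+1})$, with the usual homogeneous coboundary. Its elements are called \emph{straight cochains}. In this section we write a relative bounded cocycle as the sum of a term coming from $A$ and a term built from straight cochains.

\subsection{Straightening}
The first lemma is due to Ivanov \cite{Iva85}. We give a simplicial proof, because we need to know where the means are supported.

\begin{lemma}\label{lem:cone}
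Let $x$ be a vertex of a simply connected Kan complex $L$. To each $k$-simplex $\sigma$ of $L$ one can assign a mean $\cone_x(\sigma)$ on the set of $(k+1)$-simplices $\sigma'$ with initial vertex $x$ and $d_0\sigma'=\sigma$, in such a way that
\[
d_{i+1}\cone_x(\sigma)=\cone_x(d_i\sigma)\qquad\text{for }k\geq1\text{ and }0\leq i\leq k.
\]
\end{lemma}

\begin{proof}
By compactness of the spaces of means, it suffices to treat the simplices of dimension at most $N$, for each $N\geq1$.

We build a tower $L=L^{(1)}\leftarrow L^{(2)}\leftarrow\cdots$, in which $L^{(m)}$ is an $m$-connected Kan complex. Given $L^{(m)}$, put $G=\pi_{m+1}(L^{(m)})$, and let $z$ be a normalised $G$-valued $(m+1)$-cocycle representing the inverse of the Hurewicz isomorphism. The $k$-simplices of $L^{(m+1)}$ are the pairs $(\sigma,c)$, where $\sigma$ is a $k$-simplex of $L^{(m)}$ and $c\in C^m(\Delta^k;G)$ is a normalised cochain with $\delta c=\sigma^*z$. This is the pullback of the path fibration of $K(G,m+1)$, so it is an $(m+1)$-connected Kan complex.

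The lifts of $\sigma$ are the pairs $(\sigma,c_0+\delta b)$, where $c_0$ is fixed and $b$ ranges over $C^{m-1}(\Delta^k;G)$. This group is a product of copies of $G$, indexed by the $(m-1)$-faces of $\Delta^k$. Fix an invariant mean on the abelian group $G$, and integrate the coordinates in lexicographic order. We obtain invariant means on the groups $C^{m-1}(\Delta^k;G)$, compatible with all face maps. They induce means on the sets of lifts. These do not depend on $c_0$, by invariance, and are therefore compatible with the face maps. Iterating, we get a mean $\ell_\sigma$ on the lifts to $L^{(N)}$ of each simplex $\sigma$ of $L$, with $d_i\ell_\sigma=\ell_{d_i\sigma}$.

Let $\tilde x$ be a lift of $x$ to $L^{(N)}$. By induction on $k\leq N$, choose for each $k$-simplex $\tilde\sigma$ of $L^{(N)}$ a $(k+1)$-simplex $C\tilde\sigma$ with initial vertex $\tilde x$, such that $d_0C\tilde\sigma=\tilde\sigma$ and, if $k\geq1$, $d_{i+1}C\tilde\sigma=Cd_i\tilde\sigma$. This is possible because the prescribed faces define a map $\partial\Delta^{k+1}\to L^{(N)}$, and $L^{(N)}$ is $N$-connected. Let $\cone_x(\sigma)$ be the push-forward of $\ell_\sigma$ under $C$ followed by the projection to $L$.
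\end{proof}

\begin{lemma}\label{lem:str}
Let a group $\Gamma$ act on a simply connected Kan complex $L$, freely on its vertex set $E$. Let $\rho\colon B^\bullet(E)\to C^\bullet_b(L)$ be evaluation on vertices. There is an equivariant cochain map $\str\colon C^\bullet_b(L)\to B^\bullet(E)$ of norm at most one with $\str\circ\rho=\id$. Moreover, for every invariant cocycle $u\in C^n_b(L)$, $n\geq1$, there is an invariant $y\in C^{n-1}_b(L)$ with
\[
u=\rho(\str u)+\delta y,\qquad\|y\|_\infty\leq n\|u\|_\infty.
\]
\end{lemma}

\begin{proof}
Choose cones as in Lemma \ref{lem:cone} for one vertex in each orbit, and translate them by $\Gamma$. Augment $C^\bullet_b(L)$ by $\R$ in degree $-1$. Put
\[
(\kappa_xu)(\sigma)=\int u\,d\cone_x(\sigma),
\]
with $\kappa_xu=u(x)$ for $u$ of degree $0$, and $\kappa_x=0$ in degree $-1$. Then $\|\kappa_x\|\leq1$ and $\kappa_x\delta+\delta\kappa_x=\id$. By induction,
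\begin{equation}\label{eq:kappa}
\kappa_{x_a}\cdots\kappa_{x_0}\delta=\sum_{j=0}^a(-1)^j\kappa_{x_a}\cdots\widehat{\kappa_{x_j}}\cdots\kappa_{x_0}+(-1)^{a+1}\delta\kappa_{x_a}\cdots\kappa_{x_0}.
\end{equation}

Consider the join of the full simplex on $E$ with $L$. Its simplices are the symbols $(x_0,\dots,x_a\,|\,\sigma)$, where one of the two parts may be empty. Define
\[
Tu(x_0,\dots,x_a\,|\,\sigma)=(\kappa_{x_a}\cdots\kappa_{x_0}u)(\sigma).
\]
By \eqref{eq:kappa}, $T$ is a cochain map. It is equivariant and has norm at most one. Put $\str u(x_0,\dots,x_k)=Tu(x_0,\dots,x_k\,|\,\emptyset)$. The condition on the support of the cones gives $\kappa_x\rho b=\rho(b(x,\cdot))$, whence $\str\circ\rho=\id$.

For a $k$-simplex $\sigma$ with vertices $x_0,\dots,x_k$, let
\[
P\sigma=\sum_{i=0}^k(-1)^i\bigl(x_0,\dots,x_i\,\big|\,\sigma[i,\dots,k]\bigr),
\]
where $\sigma[i,\dots,k]$ is the face spanned by the indicated vertices. The usual prism identity reads $\partial P\sigma+P\partial\sigma=(\emptyset\,|\,\sigma)-(x_0,\dots,x_k\,|\,\emptyset)$. Since $Tu$ is a cocycle, $y=Tu\circ P$ has the required properties.
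\end{proof}

\subsection{Sheets}
Let $X$ be path-connected, with fundamental group $\Gamma$. Let $E$ be the set of homotopy classes, relative to the endpoints, of paths starting at the basepoint, and let $p\colon E\to X$ be the endpoint map. The group $\Gamma$ acts freely on $E$, with quotient $X$. A \emph{lift} of a singular simplex is a choice of a point of $E$ over its initial vertex; it determines points of $E$ over all the other vertices. The lifts form the universal covering $L$ of the singular complex of $X$. This is a simply connected Kan complex with vertex set $E$, and $C^\bullet_b(X)=C^\bullet_b(L)^\Gamma$. No local assumption on $X$ is needed here.

Let $C\subseteq X$. Two points of $p^{-1}(C)$ lie in the same \emph{sheet over $C$} if one is obtained from the other by appending a path in $C$. A sheet $s$ projects onto a path component of $C$. Its stabiliser $\Gamma_s$ is, up to change of basepoint, the image in $\Gamma$ of the fundamental group of that component. A path with endpoints in $A$ is inessential if and only if its lifts have both endpoints in the same sheet over $A$.

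For a sheet $s$ over $A$, put $A_s=p(s)$. Evaluation on the vertices of a lift with vertices in $s$ gives a cochain map $\rho_s\colon B^\bullet(s)^{\Gamma_s}\to C^\bullet_b(A_s)$. In cohomology it induces the natural map $H^\bullet_b(\Gamma_s)\to H^\bullet_b(A_s)$.

\begin{lemma}\label{lem:theta}
There is a cochain map $\theta_s\colon C^\bullet_b(A_s)\to B^\bullet(s)^{\Gamma_s}$ of norm at most one with $\theta_s\circ\rho_s=\id$.
\end{lemma}

\begin{proof}
Pick $x\in s$ and put $\Lambda=\pi_1(A_s,p(x))$. Let $\hat s$ be the set of homotopy classes in $A_s$ of paths starting at $p(x)$. Appending paths to $x$ gives a map $\hat s\to s$, equivariant with respect to an epimorphism $\varphi\colon\Lambda\to\Gamma_s$. Choosing one point of $\hat s$ over each point of $A_s$, we identify this map with $\varphi\times\id\colon\Lambda\times A_s\to\Gamma_s\times A_s$.

Let $m_q$ be the means of Lemma \ref{lem:split}. For $b\in B^k(\hat s)^\Lambda$ define
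\begin{multline*}
\theta'b\bigl((q_0,a_0),\dots,(q_k,a_k)\bigr)\\
=\int\!\cdots\!\int b\bigl((1,a_0),(t_1,a_1),\dots,(t_1\cdots t_k,a_k)\bigr)\,dm_{q_{k-1}^{-1}q_k}(t_k)\cdots dm_{q_0^{-1}q_1}(t_1).
\end{multline*}
This is a $\Gamma_s$-invariant cochain of norm at most $\|b\|_\infty$.

To see that $\theta'$ commutes with $\delta$, we compare the faces one at a time. On deleting the first entry, the integrand becomes independent of $t_1$, by the $\Lambda$-invariance of $b$. On deleting the last entry, it becomes independent of the last variable. On deleting an intermediate entry $j$, it depends on $t_j$ and $t_{j+1}$ only through $t_jt_{j+1}$, and we use
\[
m_{q_{j-1}^{-1}q_j}\,m_{q_j^{-1}q_{j+1}}=m_{q_{j-1}^{-1}q_{j+1}}.
\]

If $b$ is the pullback of $b_0\in B^k(s)^{\Gamma_s}$, the integrand is constant on $\prod_j\varphi^{-1}(q_{j-1}^{-1}q_j)$, and $\theta'b=b_0$. So we can take $\theta_s=\theta'\circ\str$, where $\str\colon C^\bullet_b(A_s)\to B^\bullet(\hat s)^\Lambda$ is given by Lemma \ref{lem:str} for the space $A_s$.
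\end{proof}

\subsection{Decomposition of relative cocycles}
Let $\Sigma$ be the $\Gamma$-set of sheets over $A$. If $A=\emptyset$, we put $\Sigma=E$ instead.

An invariant cochain $f\in B^k(E)$ defines a singular cochain on $X$, still denoted by $f$, by evaluation on the vertices of a lift. Similarly, an equivariant family $(\omega_s)_{s\in\Sigma}$ in $B^k(E)$ defines a singular cochain $\omega$ on $A$: given a simplex of $A$, take a lift, let $s$ be the sheet containing its vertices, and evaluate $\omega_s$ on these vertices.

\begin{prop}\label{prop:dec}
Let $X$ be path-connected, let $n\geq1$, and let $u\in C^n_b(X,A)$ be a cocycle with $\|u\|_\infty\leq1$. Then there exist
\begin{enumerate}
\item[(i)] a cocycle $w\in C^{n-1}_b(A)$ with $\|w\|_\infty\leq2n$,
\item[(ii)] an invariant cocycle $f\in B^n(E)$, and
\item[(iii)] an equivariant family $(\omega_s)_{s\in\Sigma}$ in $B^{n-1}(E)$ with $\delta\omega_s=f$ and $\|\omega_s\|_\infty\leq2n$,
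\end{enumerate}
such that every $c\in C_n(X)$ with $\partial c\in C_{n-1}(A)$ satisfies
\begin{equation}\label{eq:dec}
u(c)=w(\partial c)+f(c)-\omega(\partial c).
\end{equation}
If {\rm(K)} holds, then $w$ is a coboundary on each path component of $A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:str} we have $u=\rho f+\delta y$, where $f=\str u$ has norm at most one and $y\in C^{n-1}_b(X)$ has norm at most $n$. Thus
\begin{equation}\label{eq:first}
u(c)=f(c)+y(\partial c).
\end{equation}
If $A=\emptyset$, it suffices to put $\omega_s=f(s,\cdot)$ for $s\in E$. Assume $A\neq\emptyset$, and choose one sheet $s$ over each path component of $A$.

Since $u$ vanishes on $A$, we have $\delta(y|_{A_s})=-\rho_s(f|_s)$. So $v_s=-\theta_s(y|_{A_s})$ satisfies
\[
\delta v_s=f|_s,\qquad\|v_s\|_\infty\leq n.
\]
Let $v$ be the cochain on $A$ which equals $\rho_sv_s$ on each $A_s$, and put $w=y|_A+v$. Then $w$ is a cocycle of norm at most $2n$, and $\theta_s(w|_{A_s})=0$. If (K) holds, $\rho_s$ is an isomorphism in cohomology by the Mapping Theorem. Then so is its left inverse $\theta_s$, and $w|_{A_s}$ is a coboundary.

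Since $\Gamma_s$ acts freely on $E$, there is a $\Gamma_s$-equivariant retraction $r\colon E\to s$. Put
\begin{align*}
\omega_s(x_0,\dots,x_{n-1})={}&v_s(rx_0,\dots,rx_{n-1})\\
&+\sum_{i=0}^{n-1}(-1)^if(rx_0,\dots,rx_i,x_i,\dots,x_{n-1}).
\end{align*}
The first term has coboundary $r^*f$. By the prism identity, the second has coboundary $f-r^*f$. Thus $\omega_s$ is a $\Gamma_s$-invariant primitive of $f$ of norm at most $2n$. Translating by $\Gamma$, we obtain the family in (iii).

For an $(n-1)$-simplex $\tau$ of $A$ we have $\omega(\tau)=v(\tau)+f(P_0\tau)$, where
\[
P_0\tau=\sum_{i=0}^{n-1}(-1)^i\,\tau[0,\dots,i,i,\dots,n-1]
\]
is the prism operator of the constant homotopy. Since $\partial P_0+P_0\partial=0$, the chain $P_0\partial c$ is a cycle made of degenerate simplices. The degenerate subcomplex is acyclic, so $f(P_0\partial c)=0$. Hence $\omega(\partial c)=v(\partial c)=w(\partial c)-y(\partial c)$, and \eqref{eq:dec} follows from \eqref{eq:first}.
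\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:defect}}\label{sec:main}

In this section and the next we fix a cocycle $u\in C^n_b(X,A)$ with $\|u\|_\infty\leq1$. All our hypotheses pass to the path components of $X$, and the bounds in Proposition \ref{prop:dec} depend only on $n$. We can therefore carry out the constructions on each path component and assemble the resulting cochains. So we assume that $X$ is path-connected, and we take $w$, $f$ and $(\omega_s)$ as in Proposition \ref{prop:dec}.

\subsection{Averaging}\label{ss:avg}
Let $\V=(V_i)_{i\in I}$ be any open cover of $X$. The lifts of coloured simplices form a simplicial set $\widetilde S$ with a free $\Gamma$-action and quotient $S_\V(X)$. Its vertices are the pairs $(x,i)$ with $x\in p^{-1}(V_i)$. If $V_i$ is amenable, the \emph{label} of $(x,i)$ is the pair consisting of $i$ and the sheet over $V_i$ containing $x$. Otherwise the label is $(i,\{x\})$. The set $Z$ of labels is a $\Gamma$-set with amenable stabilisers, so there is an equivariant map $\mu\colon Z\to\M(E)$.

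For $b\in B^k(E)$ put
\[
\bar b(z_0,\dots,z_k)=\sum_{\xi}\frac{\sgn\xi}{(k+1)!}\int\!\cdots\!\int b(x_0,\dots,x_k)\,d\mu_{z_{\xi(k)}}(x_k)\cdots d\mu_{z_{\xi(0)}}(x_0),
\]
where $\xi$ runs over the permutations of $\{0,\dots,k\}$. The map $b\mapsto\bar b$ is the composition of integration and alternation. It is thus an equivariant cochain map $B^\bullet(E)\to B^\bullet(Z)$ of norm at most one, with values in alternating cochains.

We regard $\bar b$ as a cochain on $\widetilde S$, by evaluating it on the labels of the vertices. If two vertices of a simplex of $\widetilde S$ have the same colour $i$, and $V_i$ is amenable, then they have the same label, because the simplex lies in $V_i$. Therefore:
\begin{equation}\label{eq:repeat}
\text{$\bar b$ vanishes on every simplex with a repeated amenable colour.}
\end{equation}
As before, $\bar f$ descends to $S_\V(X)$, and the family $(\bar\omega_s)$ defines a cochain $\bar\omega$ on $S_\V(A)$.

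\begin{lemma}\label{lem:avg}
If $c$ is a relative cycle of $(S_\V(X),S_\V(A))$ representing $\alpha\in H_n(X,A)$, then
\[
\langle u,\alpha\rangle=\langle w,\partial\alpha\rangle+\bar f(c)-\bar\omega(\partial c).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be the dual of $B^k(E)$. Coning at a point of $E$ shows that $\mathcal D_\bullet$ is a resolution of $\R$. There are two equivariant augmentation-preserving chain maps $J_0,J_1\colon C_\bullet(\widetilde S)\to\mathcal D_\bullet$: the functional $J_0\sigma$ evaluates $b$ on the points of $E$ underlying the vertices of $\sigma$, and $J_1\sigma$ evaluates $\bar b$ on their labels. Since $C_\bullet(\widetilde S)$ is a complex of free $\R\Gamma$-modules, $J_0-J_1=\partial H+H\partial$ for some equivariant $H$.

For a coloured simplex $\tau$ with lift $\tilde\tau$, put $f_H(\tau)=(H\tilde\tau)(f)$ if $\tau$ has dimension $n-1$. If $\tau$ has dimension $n-2$ and lies in $A$, put $\omega_H(\tau)=(H\tilde\tau)(\omega_s)$, where $s$ is the sheet over $A$ containing the vertices of $\tilde\tau$. By equivariance, neither value depends on the lift. From $\delta f=0$ and $\delta\omega_s=f$ we obtain
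\[
f-\bar f=\delta f_H\ \text{ on }S_\V(X),\qquad\omega-\bar\omega=f_H+\delta\omega_H\ \text{ on }S_\V(A).
\]
Hence $(f-\bar f)(c)=f_H(\partial c)=(\omega-\bar\omega)(\partial c)$, and the claim follows from \eqref{eq:dec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}
Take $\V=\U$. By Lemma \ref{lem:coloured}, $\alpha$ is represented by a coloured relative cycle $c$. Since $\mult(\U)\leq n$, every coloured $n$-simplex has a repeated colour. So $\bar f(c)=0$ by \eqref{eq:repeat}.

By \eqref{eq:repeat} again, $\bar\omega$ vanishes on a coloured $(n-1)$-simplex of $A$ unless its colours form a set $F$ with $n$ elements. Let $\tau$ and $\tau'$ be two simplices of $S_\U(A)$ with this set of colours, lying in the same cell $D\subseteq U_F\cap A$. Their initial vertices are joined by an inessential path in $U_F$. Choose lifts of $\tau$ and $\tau'$ whose initial vertices are joined by a lift of this path. The two lifts then lie in the same sheet over $U_i$ for every $i\in F$, and in the same sheet $s$ over $A$. So $\bar\omega(\tau)$ and $\bar\omega(\tau')$ are the values of the alternating function $\bar\omega_s$ on two orderings of the same labels.

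It follows that $\bar\omega=\sum_Da_D\deg_D$ for suitable real numbers $a_D$ with $|a_D|\leq2n$. By Lemma \ref{lem:avg},
\begin{equation}\label{eq:formula}
\langle u,\alpha\rangle=\langle w,\partial\alpha\rangle-\sum_Da_D\,\langle\deg_D,\partial\alpha\rangle.
\end{equation}
Since $\|w\|_\infty\leq2n$, the right-hand side is at most $2n(\|\partial\alpha\|_1+\dft_\U(\partial\alpha))$. We conclude by \eqref{eq:duality}.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proofmain}
By Lemma \ref{lem:defect} and \eqref{eq:formula},
\begin{equation}\label{eq:key}
\langle u,\alpha\rangle=\langle w,\partial\alpha\rangle\qquad\text{for all }\alpha\in H_n(X,A).
\end{equation}
As $H^n(X,A)$ is the dual of $H_n(X,A)$, this says that $\comp^n_{X,A}[u]=\partial^*\comp^{n-1}_A[w]$, which gives one inclusion in (a). For the other, extend a bounded $(n-1)$-cocycle of $A$ by zero to $X$: its coboundary is a bounded relative cocycle representing the image under $\partial^*$.

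The upper bound in (b) follows from \eqref{eq:key} and \eqref{eq:duality}. The lower bound holds because an $n$-simplex has $n+1$ facets. Finally, if (K) holds, then $w$ is a coboundary on each path component of $A$. The right-hand side of \eqref{eq:key} is then zero, which proves (c).\qed

\begin{proof}[Proof of Corollary \ref{cor:cat}]
Choose an amenable open cover of $X$ of multiplicity less than $n$. It satisfies $(\mathrm I_n)$ vacuously. Since $n-1\geq\cat(A)$, Gromov's theorem (the case of an empty subspace in Theorem \ref{thm:main}) gives $\comp^{n-1}_A=0$. Now apply Theorem \ref{thm:main}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:nerve}}\label{sec:nerve}

We continue with the cocycle $u$ and the cochains of Section \ref{sec:main}.

\subsection{Proof of (1)}
By Subsection \ref{ss:proofmain}, it suffices to establish \eqref{eq:key}. Let $\V$ be the cover obtained by adding $W$ to $\U$. In view of Lemma \ref{lem:avg}, we have to show that $\bar f(c)=\bar\omega(\partial c)$ for every coloured relative cycle $c$. We do so by assembling the primitives $\bar\omega_s$ into one invariant primitive of $\bar f$.

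\begin{lemma}\label{lem:lambda}
There is an equivariant map $\lambda\colon E\to\M(\Sigma)$ which is constant on every sheet over $W$, and which sends the points of each sheet $s$ over $A$ to the Dirac mean at $s$.
\end{lemma}

\begin{proof}
Partition $E$ into the sheets over $W$ and the single points outside $p^{-1}(W)$. If a part meets $p^{-1}(A)$, then it meets exactly one sheet $s$ over $A$, because $W$ is inessential. To such a part we assign the Dirac mean at $s$. Every other part is a single point, or a sheet over a path component of $W$ which misses $A$. These parts have amenable stabilisers, so we can assign means to them equivariantly.
\end{proof}

For an $(n-1)$-simplex $\tau$ of $\widetilde S$, whose initial vertex is the point $x_0\in E$ with some colour, put
\[
\eta(\tau)=\int\bar\omega_s(\tau)\,d\lambda_{x_0}(s).
\]
The cochain $\eta$ is invariant, so it descends to $S_\V(X)$. It restricts to $\bar\omega$ on $S_\V(A)$.

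Let $\sigma$ be an $n$-simplex of $\widetilde S$, with underlying points $x_0,\dots,x_n$. All its facets except $d_0\sigma$ start at $x_0$, and $\delta\bar\omega_s=\bar f$ for all $s$. Hence
\[
\delta\eta(\sigma)=\bar f(\sigma)+\int\bar\omega_s(d_0\sigma)\,d\lambda_{x_1}(s)-\int\bar\omega_s(d_0\sigma)\,d\lambda_{x_0}(s).
\]
If the image of $\sigma$ in $X$ is contained in $W$, then $\lambda_{x_0}=\lambda_{x_1}$, and the two integrals cancel. Otherwise the image contains a point outside $W$, and all the colours of $\sigma$ are members of $\U$ containing this point. There are at most $n-1$ such members, while $d_0\sigma$ has $n$ vertices. So both integrands vanish by \eqref{eq:repeat}.

Thus $\delta\eta=\bar f$, and $\bar f(c)=\eta(\partial c)=\bar\omega(\partial c)$, as required.\qed

\subsection{Proof of (2)}
By Lemma \ref{lem:peripheral}, the set $W$ of points lying in at least $n$ members of $\U$ is open and peripheral. Every other point lies in at least one and at most $n-1$ members, so (1) applies.\qed

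\subsection{Proof of (3)}
The members of $\U$ are path-connected, so the nerve splits according to the path components of $X$, and we may still assume that $X$ is path-connected. Take $\V=\U$ in Subsection \ref{ss:avg}.

Let $\sigma$ and $\sigma'$ be coloured simplices with the same tuple of colours. By convexity, their initial vertices are joined by a path in the intersection of the corresponding members. Lifting this path, we find lifts of $\sigma$ and $\sigma'$ with the same tuple of labels. If both simplices lie in $A$, then the path is inessential by $(\mathrm I_1)$, so the two lifts also lie in the same sheet over $A$.

It follows that $\bar f=\nu^*g$ and $\bar\omega=\nu^*h$ for cochains $g$ on $N(\U)$ and $h$ on $N_A(\U)$. Every simplex of $N(\U)$ is the image of a constant coloured simplex, which can be taken in $A$ if the simplex belongs to $N_A(\U)$. Therefore $\delta g=0$, and $\delta h=g$ on $N_A(\U)$. Extend $h$ by zero to $N(\U)$. Then $g-\delta h$ is a cocycle of the pair $(N(\U),N_A(\U))$, and Lemma \ref{lem:avg} gives
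\[
\comp^n_{X,A}[u]=\partial^*\comp^{n-1}_A[w]+\nu^*[g-\delta h].
\]
This proves the stated inclusion. If (K) holds, the first summand is zero by Proposition \ref{prop:dec}. Then $\im\comp^n_{X,A}\subseteq\im\nu^*$, and since these are linear maps of vector spaces, $\comp^n_{X,A}$ factors through $\nu^*$.\qed

\end{document}
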